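\documentclass[leqno,openany]{amsbook}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{chapter}
\numberwithin{section}{chapter}
\newtheorem{thm}{Theorem}[chapter]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\La}{\mathsf T}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}
\title{Cohomologically determined classifying spaces at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
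\begin{abstract}
Let $p$ be an odd prime and $G$ a simply connected compact Lie group. We show that $BG\pc$ is the only $p$-complete space whose mod $p$ cohomology is isomorphic to that of $BG$ as an algebra over the Steenrod algebra. The same holds for $\PU(n)$. For a general compact connected $G$, subject to a condition on the factors of type $E_6$ when $p=3$, every such space is the $p$-completed classifying space of a compact connected Lie group. These results confirm the corresponding cases of a conjecture of Notbohm.
\end{abstract}
\maketitle
\tableofcontents

\chapter{Introduction}

Let $p$ be a prime and $G$ a compact connected Lie group. A space $Y$ has the \emph{mod $p$ type} of $BG$ if it is $p$-complete and $H^*(Y;\F_p)\cong H^*(BG;\F_p)$ as algebras over the Steenrod algebra. Dwyer, Miller and Wilkerson \cite{dmw} proved that $Y\simeq BG\pc$ if $p$ does not divide the order of the Weyl group. Notbohm \cite{no:unique} treated the case where $p$ is odd and $H^*(BG;\Z)$ has no $p$-torsion. In that case $Y$ is the $p$-completed classifying space of a compact connected Lie group, which can be taken to be $G$ when $G$ is simply connected. He conjectured that the assumption on torsion is unnecessary \cite[\S4]{no:survey}. At odd torsion primes this has been confirmed for $\PU(3)$ \cite{bv}, for $F_4$ \cite{viruel} and for $\PU(p)$ \cite{vv}. We know of no other simple group for which it has been confirmed at an odd torsion prime.

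The classification of $p$-compact groups \cite{jmm:odd,agmv,jmm:two,ag} does not decide the conjecture. It applies once $H^*(\Omega Y;\F_p)$ is known to be finite. This is automatic if $H^*(BG;\F_p)$ is a polynomial algebra, but at an odd torsion prime that algebra is never polynomial.

Call $G$ \emph{admissible} at the odd prime $p$ if $p\geq5$, or if $p=3$ and each simple factor of type $E_6$ is simply connected and is a direct factor of $[G,G]$. Our main result is the following.

\begin{thm}\label{main}
Let $p$ be an odd prime, $G$ an admissible compact connected Lie group, and $Y$ a space of the mod $p$ type of $BG$.
\begin{enumerate}
\item $Y\simeq (BG')\pc$ for a compact connected Lie group $G'$ with the same Lie algebra as $G$. In particular, $Y$ is the classifying space of a $p$-compact group.
\item If $\pi_1(G)$ or $Z(G)$ is finite of order prime to $p$, then $Y\simeq BG\pc$.
\end{enumerate}
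\end{thm}

The proof adapts the scheme by which M\o ller \cite{jmm:two} recovers a $2$-compact group from its maximal torus normalizer. One assumes the result for centralizers, checks that the resulting maps are compatible on nontoral subgroups of rank two, and glues them by means of a vanishing theorem for higher limits. One then passes from the identity component to the whole group by taking homotopy fixed points.

Our argument has two stages. In the first (Chapter~\ref{cha:N}) we construct $G'$ and a map from the classifying space of its maximal torus normalizer to $Y$. The torus and the Weyl group action are obtained as in \cite{dmw}. In the second (Chapter~\ref{cha:step}) we extend this map over larger and larger centralizers.

Since the target is not known to be a $p$-compact group, a map under the maximal torus is not automatically an equivalence. The new ingredient, Proposition~\ref{key}, deals with this. It bounds from below the size of relative cohomology that is supported on the center, and the bound is incompatible with Symonds' regularity theorem \cite{symonds}. At no point do we compute $H^*(BG;\F_p)$.

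\begin{cor}\label{cor:sc}
At an odd prime, the $p$-completed classifying space of a simply connected compact Lie group is determined by its mod $p$ type. This includes $E_6$, $E_7$ and $E_8$ at $p=3$, and $E_8$ at $p=5$.
\end{cor}

\begin{cor}\label{cor:pu}
For all $n$ and all odd $p$, the space $B\PU(n)\pc$ is determined by its mod $p$ type.
\end{cor}

As in \cite{no:unique}, one cannot always take $G'=G$.

\begin{exmp}
Let $G=\SU(p^2)\times S^1$ and $G'=\{(a,z)\in \mathrm U(p^2)\times S^1\mid \det a=z^p\}$. By the Gysin sequence, both classifying spaces have cohomology $H^*(B\mathrm U(p^2)\times BS^1;\F_p)/(c_1)$. The centers have $p^2$ and $p$ components, respectively, so the two $p$-compact groups are different.
\end{exmp}

We prove nothing for $p=2$, nor for the inadmissible groups at $p=3$, such as the adjoint form of $E_6$. For polynomial cohomology at $p=2$, see \cite{ag}. Related uses of central coactions and of regularity in group cohomology can be found in the papers of Broto and Henn \cite{bh} and Kuhn \cite{kuhn}.

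\chapter{The maximal torus normalizer of $Y$}\label{cha:N}

This chapter constructs $G'$ and formulates the statement to be proved by induction. From now on $p$, $G$ and $Y$ are as in Theorem~\ref{main}, cohomology has coefficients in $\F_p$, and an isomorphism $H^*Y\cong H^*BG$ is fixed. The space $Y$ is simply connected because it is $p$-complete and $H^1Y=0$.

\section{Mapping spaces}

For an elementary abelian $p$-group $E$, let $\La_E$ be Lannes' functor. We use the following standard results.

\begin{thm}[\cite{lannes}, \cite{dh}]\label{lannes}
\begin{enumerate}
\item Let $K$ be a compact Lie group. The maps $H^*BK\to H^*BE$ of unstable algebras correspond bijectively to the conjugacy classes of homomorphisms $\rho\colon E\to K$. The component of $\La_EH^*BK$ at $\rho$ is $H^*BC_K(\rho)$.
\item The maps $H^*Y\to H^*BE$ of unstable algebras correspond bijectively to the homotopy classes $f\colon BE\to Y$.
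\item Suppose that the component $R$ of $\La_EH^*Y$ at $f$ has finite type and is free in degrees $\leq2$. This means that product and Bockstein embed $\Lambda^2R^1\oplus R^1$ in $R^2$. Then $\map(BE,Y)_f$ is $p$-complete with cohomology $R$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[\S3]{jmo}, \cite[\S6, \S9]{blo}}]\label{dz}
Let $M$ be a compact Lie group such that $\pi_0M$ is a $p$-group.
\begin{enumerate}
\item For a homomorphism $\rho\colon P\to M$ from a $p$-toral group, $BC_M(\rho)\pc\to\map(BP,BM\pc)_{B\rho}$ is an equivalence.
\item If $Q$ is discrete $p$-toral, every map $BQ\to BM\pc$ is induced by a homomorphism into the normalizer of a given maximal torus. For finite $Q$ the homomorphism is unique up to conjugacy in $M$.
\end{enumerate}
\end{thm}

Let $T_G$ be a maximal torus of $G$, let $W$ be the Weyl group, and let $t$ be the group of elements of order dividing $p$ in $T_G$. For $V\leq t$ let $W(V)$ be the pointwise stabilizer, and let $W(V)_0$ be its subgroup generated by reflections. As $p$ is odd, $W$ acts faithfully on $t$, all roots and coroots are nonzero mod $p$, and a root is trivial on $V$ exactly when its reflection lies in $W(V)$. Thus $C_G(t)=T_G$ and $\pi_0C_G(V)=W(V)/W(V)_0$.

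Let $Y_V$ be the component of $\map(BV,Y)$ that corresponds to the inclusion of $V$ in $G$.

\begin{lemma}\label{YV}
$Y_V$ is $p$-complete and $H^*Y_V\cong H^*BC_G(V)$.
\end{lemma}
\begin{proof}
The group $\pi=\pi_0C_G(V)$ is an elementary abelian $p$-group (\ref{components}). The map $H^*B\pi\to H^*BC_G(V)$ is bijective in degree $1$ and injective in degree $2$. So \ref{lannes}(3) applies.
\end{proof}

\section{The group $G'$}

By \ref{YV}, $Y_t\simeq K(L,2)$ for a free $\Z_p$-module $L$ of rank $\dim T_G$. The group $W$ acts on $Y_t$ by precomposition, and $L/pL\cong t$ as $W$-modules.

\begin{lemma}\label{datum}
There is a compact connected Lie group $G'$ with the same Lie algebra as $G$, with Weyl group $W$ and maximal torus $T$, such that $\pi_1(T)\otimes\Z_p\cong L$ as $W$-modules. Under the hypothesis of \ref{main}(2) one can take $G'=G$.
\end{lemma}
\begin{proof}
Let $s_i$ be the simple reflections of $G$ and $(a_{ij})$ the Cartan matrix. Since $p$ is odd, $L$ is the sum of the eigenspaces of $s_i$. Hence $s_i(v)=v-\alpha_i(v)\alpha_i^\vee$, where $\alpha_i\in L^*$ and $\alpha_i^\vee\in L$ lift the mod $p$ simple root and coroot of $G$, and $\alpha_i(\alpha_i^\vee)=2$. Let $(a'_{ij})$ be the matrix of their pairings.

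If $s_i$ and $s_j$ commute, then $a'_{ij}=0$. Otherwise $s_is_j$ has order $m\in\{3,4,6\}$, and its trace shows that $a'_{ij}a'_{ji}=4\cos^2(\pi/m)=a_{ij}a_{ji}$. One of $a_{ij}$, $a_{ji}$ is $-1$, and the Dynkin diagram is a forest. We may therefore rescale the $\alpha_i^\vee$ by units so that $a'_{ij}=a_{ij}$ throughout.

Now $L\otimes\Q$ is the direct sum of the span of the $\alpha_i^\vee$ and the common kernel of the $\alpha_i$. Let $L_0$ be the $\Z$-span of the $\alpha_i^\vee$ and of a basis of this kernel. Consider the lattice in $L_0\otimes\Q$ that agrees with $L$ at $p$ and with $L_0$ at the other primes. It contains the coroots, and the roots are integral on it, so it defines $G'$.

If $\pi_1(G)$, respectively $Z(G)$, is finite of order prime to $p$, then by Nakayama's lemma the $\alpha_i^\vee$ form a basis of $L$, respectively the $\alpha_i$ form a basis of $L^*$. In both cases $L\cong\pi_1(T_G)\otimes\Z_p$.
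\end{proof}

Let $N=N_{G'}(T)$, and let $\check T=L\otimes\Z/p^\infty$ be the $p$-power torsion of $T$. We identify $t$ with the $p$-torsion of $T$. The next lemma is a variant of Andersen's splitting theorem \cite{andersen}.

\begin{lemma}\label{split}
Let $K(L,2)\to B\to BW$ be a fibration with the given action on $L$. If $H^2B\to H^2(K(L,2))^W$ is onto, then the fibration has a section.
\end{lemma}
\begin{proof}
The class $e\in H^3(W;L)\cong H^2(W;\check T)$ of the fibration defines an extension of $W$ by $\check T$. Lift each $s_i$ to an involution $n_i$. It suffices to show that $c=(n_in_j)^m\in\check T$ is trivial, where $m$ is the order of $w=s_is_j$.

Suppose $c\neq1$. Both reflections invert $c$, so $\alpha_i^\vee$ and $\alpha_j^\vee$ are proportional mod $p$. Then $p$ divides $4-a_{ij}a_{ji}$. Thus $p=m=3$ and $\alpha_i^\vee-\alpha_j^\vee\in3L$. Any other simple root adjacent to $\alpha_i$ or $\alpha_j$ would take the value $\pm1$ or $\pm2$ on this vector. So $\{i,j\}$ is a component of the diagram. It follows that $L=L_1\oplus L_2$, where $L_1$ is the coweight lattice of this component and $L_2=\ker\alpha_i\cap\ker\alpha_j$.

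The form $\lambda\colon L\to L_1/(1-w)L_1=\F_3$ is $W$-invariant. By hypothesis its transgression $\lambda_*e$ vanishes. But $\lambda_*\colon H^3(\gen w;L)\to H^3(\gen w;\F_3)$ is an isomorphism. Hence the extension splits over $\gen w$, and $c\in(1+w+w^2)\check T=L_2\otimes\Z/3^\infty$. So $s_i$ both fixes and inverts $c$, a contradiction.
\end{proof}

The restriction $H^2BG\to H^2(BT_G)^W$ is onto, because an invariant linear form vanishes on the coroots and so factors through $\pi_1G$. The same is true for $G'$. Evaluation at the base point extends over the Borel construction $(Y_t)_{hW}$. Thus \ref{split} applies to $(Y_t)_{hW}$ and to the fibrewise completion of $BN$, and these two are equivalent over $BW$. We obtain a map
\[
 j\colon BN\to (Y_t)_{hW}\to Y .
\]
Its restriction to $Bt$ corresponds to the inclusion $t\leq G$, and the adjoint of $Bt\times BT\to BT\to Y$ is the $p$-completion map $BT\to Y_t$. We also write $j$ for its restrictions to subgroups of $N$.

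\section{The inductive statement}

For $V\leq t$ put $A_V=C_{G'}(V)$. This group has the same Weyl group, component group and dimension as $C_G(V)$. A map $BA_V\to Y$ that agrees with $j$ on $BV$ has an \emph{adjoint} $BA_V\to Y_V$, obtained from the multiplication $BV\times BA_V\to BA_V$. The adjoint is equivariant for the translation actions of the topological group $BV$.

\begin{thm}\label{induction}
Let $V\leq t$.
\begin{enumerate}
\item There is a map $g_V\colon BN_{G'}(V)\to Y$ that is homotopic to $j$ on $B(N\cap N_{G'}(V))$.
\item If a map $BA_V\to Y$ is homotopic to $j$ on $B(N\cap A_V)$, then its adjoint is an $\F_p$-equivalence.
\end{enumerate}
\end{thm}

The proof is in Chapter~\ref{cha:proofs}.

\chapter{Relative cohomology supported on the center}\label{cha:delta}

In this chapter we introduce a numerical invariant of pairs of spaces and estimate it from both sides.

\section{The invariant $\delta$}

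Let $(B,B')$ be a pair and $\zeta=(\zeta_1,\dots,\zeta_m)$ a sequence of classes of positive even degree in $H^*B$. Regard $\zeta_i$ as a map $\F_p[-|\zeta_i|]\to\F_p$ of local systems of cochain complexes on $B$. Let $\F_p/\zeta$ be the tensor product of the cones of these maps, and put $\sigma(\zeta)=\sum(|\zeta_i|-1)$.

There is a finite spectral sequence from the Koszul homology of $\zeta$ on $H^*(B,B')$ to $H^*(B,B';\F_p/\zeta)$. So the latter is finite if $H^*(B,B')$ is finitely generated over $\F_p[\zeta]$. In that case we define
\[
 \delta(B,B')=\max\{n\mid H^n(B,B';\F_p/\zeta)\neq0\}-\sigma(\zeta).
\]
Adjoining a class $\xi$ to $\zeta$ raises both terms by $|\xi|-1$, so $\delta$ does not depend on $\zeta$. For an elementary abelian $p$-group $Z$, the polynomial generators show that $\delta(BZ)=0$. A map $B'\to B$ is treated as a pair by means of its mapping cylinder.

\begin{lemma}\label{upper}
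Let $H^*B$ be noetherian and $H^*B'$ finite over it.
\begin{enumerate}
\item $\delta(B,B')\leq\max\{\delta(B),\delta(B')+1\}$.
\item If $\tilde B\to B$ is a regular covering with a finite $p$-group of deck transformations, and $\tilde B'$ is its pullback to $B'$, then $\delta(\tilde B,\tilde B')\leq\delta(B,B')$.
\item If $H^*B\cong H^*BK$ as graded rings for a compact Lie group $K$, then $\delta(B)\leq-\dim K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows from the long exact sequence of the pair. Item (2) holds because the regular representation of a $p$-group has only trivial composition factors.

For (3), Symonds \cite[Theorem 0.1]{symonds} proved that $H^*BK$ has Castelnuovo--Mumford regularity at most $-\dim K$. That is, its $i$th local cohomology module vanishes above degree $-\dim K-i$. For a system of parameters $\zeta$, the Koszul homology then vanishes above total degree $-\dim K+\sigma(\zeta)$.
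\end{proof}

\section{A lower bound}

Let $Z$ be an elementary abelian $p$-group of rank $z$. Let $B_0$ be a connected $BZ$-space such that $H^*B_0$ is noetherian and the orbit map makes $H^*BZ$ finite over $H^*B_0$. Let $J$ be the kernel of $H^*B_0\to H^*BZ$.

\begin{prop}\label{key}
Let $(B,B')$ be a pair of $BZ$-spaces over $B_0$, with $B$ connected and $B'$ nonempty. Suppose that $M=H^*(B,B')$ is nonzero, finitely generated over $H^*B_0$, and annihilated by a power of $J$. Then $\delta(B,B')\geq1-z$.
\end{prop}
\begin{proof}
Let $(\bar B,\bar B')$ be the pair of Borel constructions and put $\bar M=H^*(\bar B,\bar B')$. This is a module over $H^*K(Z,2)$. Let $q=(q_1,\dots,q_z)$ be a basis of $H^2K(Z,2)$.

\smallskip\noindent
\emph{Step 1: $\bar M$ is finite over a finitely generated subalgebra of $H^*K(Z,2)$.}
Write $\mathcal H=H^*BZ=\Lambda(e_1,\dots,e_z)\otimes\F_p[y_1,\dots,y_z]$. It coacts compatibly on $H^*B_0$ and on $M$, and $J$ is a subcomodule. The image $H^*B_0/J$ is a subalgebra and a subcomodule of $\mathcal H$, hence a Hopf subalgebra. As $\mathcal H$ is finite over it, it contains $R_n=\F_p[y_1^{p^n},\dots,y_z^{p^n}]$ for some $n$.

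Each $J^iM/J^{i+1}M$ is therefore a finitely generated $R_n$-module with a compatible coaction. In such a module, a nonzero element of lowest degree is primitive. Its annihilator in $R_n$ is a subcomodule of $\mathcal H$ not containing $1$, so it is zero. Factor out the submodule generated by this element and repeat. By noetherian induction, the comodule $M$ has a finite filtration whose quotients are suspensions of $R_n$.

The algebra dual to $\mathcal H$ is a tensor product of exterior and truncated polynomial algebras. The dual of $\mathcal H/\!/R_n$ is the product of finitely many of these factors. Consequently
\[
 \Cotor_{\mathcal H}(\F_p,R_n)\cong\Cotor_{\mathcal H/\!/R_n}(\F_p,\F_p)
\]
is cyclic over a finitely generated subalgebra of $\Cotor_{\mathcal H}(\F_p,\F_p)$. It follows that $\Cotor_{\mathcal H}(\F_p,M)$ is noetherian over that subalgebra.

The Rothenberg--Steenrod spectral sequence $\Cotor_{\mathcal H}(\F_p,M)\Rightarrow\bar M$ is a module over the spectral sequence $\Cotor_{\mathcal H}(\F_p,\F_p)\Rightarrow H^*K(Z,2)$. The latter collapses, by comparison with Cartan's computation of $H^*K(Z,2)$. So the subalgebra consists of permanent cycles, $E_\infty$ is finite over it, and Step 1 follows.

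\smallskip\noindent
\emph{Step 2: $\bar M$ is finite over $\F_p[q]$.}
The annihilator of $\bar M$ in $H^*K(Z,2)$ is closed under Steenrod operations. By Step 1 the quotient $R$ by this ideal is a noetherian unstable algebra. For such an algebra there are finitely many finite maps $R\to H^*BE$ of unstable algebras, with $E$ elementary abelian, whose common kernel is nilpotent \cite{hls}.

Consider one of these maps. Modulo nilpotents, the $q_i$ map to Bocksteins of linear forms on $E$. Suppose these forms all vanish on a subgroup $\ell$ of order $p$. Then the $q_i$ restrict to zero in $H^2B\ell$. They generate $R$ as an unstable algebra, so $R\to H^*B\ell$ is zero in positive degrees. This contradicts finiteness. Hence the forms span the dual of $E$, and $H^*BE$ is finite over $\F_p[q]$. Therefore $R$ and $\bar M$ are finite over $\F_p[q]$.

\smallskip\noindent
\emph{Step 3: the estimate.}
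By the Serre spectral sequence $\bar M\neq0$, and $\bar M^0=0$. By Step 2, $H^*(\bar B,\bar B';\F_p/q)$ is finite. It has the same lowest nonzero degree as $\bar M$, so its top degree $d$ satisfies $d\geq1$.

Let $\zeta$ be a system of parameters of $H^*B_0$, and let $\mathcal L$ be the direct image of $\F_p/\zeta$ along $B\to\bar B$. The fibre of $\mathcal L$ has cohomology $H^*(BZ;\F_p/\zeta)$, which is finite with top degree $\sigma(\zeta)$. The group $\pi_1\bar B$ acts unipotently on it, since it acts trivially on $H^*BZ$. There is a spectral sequence
\[
 H^a(\bar B,\bar B';H^b(\mathcal L)\otimes\F_p/q)\Longrightarrow H^{a+b}(B,B';\F_p/(\zeta,q)),
\]
concentrated in $a\leq d$ and $b\leq\sigma(\zeta)$. The functor $H^d(\bar B,\bar B';-\otimes\F_p/q)$ is right exact on finite unipotent local systems, and every nonzero such system maps onto $\F_p$. So the corner term is nonzero, and it survives. Thus
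\[
 \delta(B,B')=d+\sigma(\zeta)-\sigma(\zeta,q)=d-z\geq1-z.\qedhere
\]
\end{proof}

\chapter{The inductive step}\label{cha:step}

Throughout this chapter $Z$ is a proper subgroup of $t$ with $Z=t^{W(Z)}$. We assume Theorem~\ref{induction} for all $U$ with $Z<U\leq t$, and prove it for $Z$. Put
\[
 A=A_Z,\qquad X=C_G(Z),
\]
and let $H$ and $X_0$ be their identity components. The elements of order dividing $p$ in the center of $A$, or of $X$, form the group $Z$.

\section{Consequences of the induction hypothesis}

Let $E$ be elementary abelian with $Z\leq E\leq N\cap A$. By \ref{lannes}, $j|BE$ corresponds to a homomorphism $\rho\colon E\to X$ that is the identity on $Z$ and is unique up to conjugacy. Call $E$ \emph{$Y$-toral} if $\rho$ is conjugate into $t$. Equivalently, $j|BE\simeq j\circ B\theta$ for some $\theta\colon E\to t$.

\begin{lemma}\label{noncentral}
If $y\in E\smallsetminus Z$, then $\rho(y)\notin Z$. In particular, $\rho$ is injective.
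\end{lemma}
\begin{proof}
This is clear for $y\in t$. Otherwise $[\check T,y]\neq1$, so $[\check T,y]$ contains an element $u$ of order $p$ that commutes with $y$. We may replace $E$ by $\gen{Z,u,y}$. The elements $y$ and $uy$ are conjugate under $T$, so $\rho(y)$ and $\rho(u)\rho(y)$ are conjugate in $X$. Since $\rho(u)\neq1$, the element $\rho(y)$ is not central.
\end{proof}

\begin{lemma}\label{local}
Let $Z<U\leq t$.
\begin{enumerate}
\item Let $P\leq N$ be a closed subgroup normalizing $U$. If $a\in G'$ satisfies $aUa^{-1}\leq t$ and $aPa^{-1}\leq N$, then $j\circ Bc_a\simeq j$ on $BP$.
\item If $P\leq N$ is $p$-toral and contains $U$ as a normal subgroup, then $\map(BP,Y)_j\simeq BC_{G'}(P)\pc$, compatibly with the natural maps from $BZ(P)$.
\item Let $Q\leq N\cap A$ be discrete $p$-toral with a normal $Y$-toral subgroup $E>Z$. There is an injective homomorphism $\theta\colon Q\to N\cap A$ with $\theta|Z=\mathrm{id}$, $\theta(E)\leq t$ and $j\circ B\theta\simeq j$.
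\item If $y\in N$ has order $p$ and centralizes $U$, and $\gen{U,y}$ is $Y$-toral, then $y$ is conjugate in $A_U$ to an element of $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $N$ controls fusion in $T$, we can write $a=nc$ with $n\in N$ and $c\in A_U$. Conjugation by $n$ preserves $j$, and conjugation by $c$ preserves $g_U$.

(2) Let $M=A_UP$. Its component group is a $p$-group. By induction, \ref{YV} and \ref{dz}, the map $BM\pc\to Y$ induced by $g_U$ gives an equivalence $\map(BU,BM\pc)_{\mathrm{incl}}\to Y_U$. Use $EP/U$ as a model for $BU$ and take homotopy fixed points under $P/U$. This gives $\map(BP,BM\pc)_{\mathrm{incl}}\simeq\map(BP,Y)_j$, and \ref{dz}(1) applies.

(3) Choose $\theta_0\colon E\to t$ with $j\circ B\theta_0\simeq j$ and $\theta_0|Z=\mathrm{id}$. It is injective by \ref{noncentral}, and we take $U=\theta_0(E)$. Through $\theta_0$, the group $Q$ acts on $U$ by automorphisms that fix $Z$ and preserve the class of $j|BU$. By \ref{lannes} these are induced by elements of $W$. Let $M\leq A$ be the preimage in $N_{G'}(U)$ of this $p$-group of automorphisms.

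The equivalence $\map(EQ/E,BM\pc)_{B\theta_0}\to\map(EQ/E,Y)_j$ is $Q/E$-equivariant. Taking homotopy fixed points, we lift $j|BQ$ to $BM\pc$. By \ref{dz}(2) the lift is induced by some $\theta\colon Q\to N\cap M$, and $\theta|E$ is $M$-conjugate to $\theta_0$. By \ref{noncentral}, $j$ is essential on every subgroup of order $p$, so $\theta$ is injective.

(4) Choose $\theta\colon\gen{U,y}\to t$ with $j\circ B\theta\simeq j$. After composing with an element of $W$ we have $\theta|U=\mathrm{id}$. Then $y$ and $\theta(y)$ define homotopic maps $B\Z/p\to Y_U\simeq (BA_U)\pc$. Apply \ref{dz}(2).
\end{proof}

\section{Compatible maps on the stubborn subgroups}

In this section and the next we assume $H\neq T$ and fix a simple factor $H_1$ of $H$. For a $p$-stubborn subgroup $P$ of $H$ (see \S\ref{sec:stubborn}) put
\[
 K=\{x\in H_1\mid x^p=1,\ [x,P]\leq Z\}.
\]
By \ref{stubborn}(1), $K$ is contained in $P$. It is a subgroup because $p$ is odd, and $\bar K=K/(K\cap Z)$ is elementary abelian. If $P\leq N$, then $P$ fixes a nonzero element of $(t\cap H_1)Z/Z$. Hence
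\begin{equation}\label{meets}
 K\cap t\not\leq Z\qquad\text{if }P\leq N .
\end{equation}

Let $U>Z$ be an elementary abelian subgroup that is normalized by $P$ and lies in a maximal torus of $H$. By \ref{jmo}(1), applied to $N_H(U)$, there is $h\in H$ with $hUh^{-1}\leq t$ and $hPh^{-1}\leq N$. Put
\[
 f_U=j\circ Bc_h\in[BP,Y].
\]
By \ref{local}(1) this does not depend on $h$. In particular $f_U=f_{U'}$ if $U\leq U'$ are two such subgroups. For $x\in K\smallsetminus Z$ we write $f_x=f_{\gen{Z,x}}$.

\begin{prop}\label{indep}
The class $f_x$ does not depend on $x\in K\smallsetminus Z$.
\end{prop}

As in \cite{jmm:two}, we compare two elements by means of a third that forms a toral subgroup with each of them. Let $\tilde H_1$ be the universal cover of $H_1$. Commutators of lifts define an alternating form $\omega$ on $\bar K$. Its values lie in the $p$-torsion of $Z(\tilde H_1)$, which has order at most $p$. Centralizers of elements in $\tilde H_1$ are connected. So if $x$ and $x'$ are $\omega$-orthogonal, they lie in a common maximal torus, and $f_x=f_{x'}$.

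\begin{lemma}\label{reduce}
Proposition~\ref{indep} holds unless all of the following are true: $\bar K$ is a nondegenerate plane, $H_1$ is $\SU(p)$ or $\PU(p)$, and $A=H=H_1Z(H)$.
\end{lemma}
\begin{proof}
We may assume $P\leq N$. Suppose first that some element of $t\smallsetminus Z$ centralizes $H_1$. The centralizer of $H_1$ in $t$ is $P$-invariant, so it contains $u\notin Z$ with $[u,P]\leq Z$. For every $x\in K\smallsetminus Z$ the group $\gen{Z,u,x}$ lies in a maximal torus. Hence $f_x=f_{\gen{Z,u}}$ for all $x$.

We may thus assume that $H_1$ is the only simple factor and that $Z$ is the $p$-torsion of $Z(H)$. If $\bar K$ has rank at least three, any two of its elements have a common nonzero orthogonal element. If $\omega$ is trivial there is nothing to prove. So let $\bar K$ be a nondegenerate plane. By \eqref{meets} it is spanned by some $x\in t$ and some $y$. Let $w\in W$ be the image of $y$.

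Put $t_1=t\cap H_1$. The elements of $t_1$ whose lifts commute with a lift of $y$ form a $P$-invariant group containing $Z\cap H_1$. If it were larger than $Z\cap H_1$, it would contain an element of $K\smallsetminus Z$ orthogonal to both $x$ and $y$. So it equals $Z\cap H_1$, and commutators embed $t_1^w/(Z\cap H_1)$ in $\pi_1H_1$.

Write $|t_1^w|=p^b$. We have shown that $p^b$ divides $|Z(\tilde H_1)|$. Also $\operatorname{rank}H_1\leq pb$, because the Jordan blocks of $w$ on $t_1$ have size at most $p$. Type $E_6$ would require $p=3$, $b=1$ and $6\leq3$. So $H_1$ has type $A_{n-1}$ with $p^b\mid n$ and $n\leq pb+1$. This forces $n=p$.

Finally, the $p$-group $\pi_0A$ acts trivially on the $p$-torsion of the central torus of $H$, hence on that torus. It also maps trivially to the outer automorphism group of $H_1$. So $A$ acts on $H$ by inner automorphisms. As $C_{G'}(T)=T$, we get $A=H$.
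\end{proof}

\section{The nontoral plane in $\PU(p)$}

\begin{proof}[Proof of Proposition~\ref{indep}]
Assume that we are in the remaining case of \ref{reduce}, with $P\leq N$ and $x$, $y$ as in its proof. Put $D=Z(H)$. The image of $K$ in $H/D=\PU(p)$ is a nontoral group $(\Z/p)^2$, and such a group is its own centralizer. Hence $P=KD$. Moreover $N_H(P)/P\cong\SL_2(\F_p)$, acting in the standard way on $P/D$, and the stabilizer of the line $\gen x$ lies in $N$.

Let $\check P$ and $\check D$ be the $p$-power torsion subgroups of $P$ and $D$. Then $[BP,Y]=[B\check P,Y]$. Let
\[
 \Sigma=\{\alpha\in\Aut(\check P)\mid j\circ B\alpha\simeq j\}.
\]
The group $N_H(P)$ is transitive on the lines of $P/D$. It is therefore enough to show that $\Sigma$ contains the group $\Omega_H$ of automorphisms induced by $N_H(P)$.

Since $A$ is connected, so is $X$. Thus $\gen{Z,y}$ is $Y$-toral. By \ref{local}(3) there is an injective $\theta\colon\check P\to N\cap H$ with $\theta|Z=\mathrm{id}$, $\theta(y)\in t$ and $j\circ B\theta\simeq j$.

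We have $\theta(x)\notin T$. Otherwise $\gen{Z,x,y}$ would be abelian and $Y$-toral, and \ref{local}(4) would put $x$ and $y$ in a common maximal torus of $H$. So $\theta(x)$ maps to a $p$-cycle in the Weyl group of $H$.

The divisible part of $\check D$ is mapped by $\theta$ into $\check T$, and its image commutes with $\theta(x)$. It is therefore mapped onto itself. Together with $Z$ it generates $\check D$, so $\theta(\check D)=\check D$. Thus $\theta(\check P)/\check D$ is a subgroup $(\Z/p)^2$ of the maximal torus normalizer of $\PU(p)$ that is not contained in the torus. All such subgroups are conjugate in that normalizer, and each meets the torus in a line. After composing with a conjugation in $N\cap H$, we obtain $\theta\in\Sigma$ that preserves $\check D$ and carries the line $\gen y$ of $\check P/\check D$ to the line $\gen x$.

Let $\Omega$ be the group of automorphisms of $\check P$ that are the identity on $\check D$ and have determinant one on $\check P/\check D$. There is an exact sequence
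\[
 1\to\Hom(\check P/\check D,Z)\to\Omega\to\SL_2(\F_p)\to1 .
\]
The group $N\cap N_H(P)$ provides two elements of $\Sigma\cap\Omega_H$: an element $\tau$ inducing a transvection that fixes $\gen x$, and an involution $\varsigma$ inducing $-1$. The element $\theta^{-1}\tau\theta\in\Sigma\cap\Omega$ induces a transvection that fixes $\gen y$. So both $\Sigma\cap\Omega$ and $\Omega_H$ map onto $\SL_2(\F_p)$.

Now $\varsigma$ is central modulo the $p$-group $\Hom(\check P/\check D,Z)$. By the Frattini argument, its centralizers in $\Sigma\cap\Omega$ and in $\Omega_H$ still map onto $\SL_2(\F_p)$. Since $\varsigma$ inverts $\Hom(\check P/\check D,Z)$, the group $C_\Omega(\varsigma)$ maps injectively to $\SL_2(\F_p)$. So both centralizers equal $C_\Omega(\varsigma)$. Hence $\Omega_H=\operatorname{Inn}(\check P)\,C_\Omega(\varsigma)\leq\Sigma$.
\end{proof}

\section{Extension of $j$}

\begin{prop}\label{extend}
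Theorem~\ref{induction}(1) holds for $Z$.
\end{prop}
\begin{proof}
The group $M=N_{G'}(Z)$ has identity component $H$. If $H=T$, then $M\leq N$ and there is nothing to prove. Assume $H\neq T$.

For a $p$-stubborn $P\leq H$, let $f_P$ be the class given by \ref{indep}. These classes are invariant under conjugation in $H$ by construction. By \eqref{meets}, $f_P=j|BP$ whenever $P\leq N$. They are therefore also compatible with inclusions. By \eqref{meets}, \ref{local}(2) and \ref{stubborn}(2), the natural map $BZ(P)\pc\to\map(BP,Y)_{f_P}$ is an equivalence.

Now \ref{jmo} and obstruction theory \cite{woj} give a map $g_H\colon BH\to Y$, unique up to homotopy, that restricts to all the $f_P$. They also give
\[
 BZ(H)\pc\simeq\map(BH,Y)_{g_H}.
\]

Put $N_0=N\cap H$ and $W_0=N_0/T$. By \ref{local}(2), $\map(BT,Y)_j\simeq K(L,2)$. So the space of maps $BN_0\to Y$ that are homotopic to $j$ on $BT$ is $K(L,2)^{hW_0}$. Its set of components $H^2(W_0;L)$ is detected on a Sylow $p$-subgroup of $W_0$, whose preimage in $N_0$ is $p$-stubborn. Hence $g_H|BN_0\simeq j$. The component of $j$ is $B(T^{W_0})\pc$, and $T^{W_0}/Z(H)$ is a finite $2$-group. Thus restriction is an equivalence
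\begin{equation}\label{res}
 \map(EM/H,Y)_{g_H}\longrightarrow\map(EM/N_0,Y)_j .
\end{equation}

The group $\Pi=M/H=(N\cap M)/N_0$ preserves the component of $j$. It also preserves the component of $g_H$, because $g_H$ is the only extension of $j|BN_0$. Taking homotopy fixed points under $\Pi$ in \eqref{res}, we see that $j|B(N\cap M)$ extends to $BM$.
\end{proof}

\section{Elements outside the identity component}

\begin{lemma}\label{outside}
If $y\in N\cap A$ has order $p$ and $\gen{Z,y}$ is $Y$-toral, then $y\in H$.
\end{lemma}
\begin{proof}
\emph{The case $H\neq T$.} By \ref{extend} the hypothesis is invariant under conjugation in $A$. So we may assume that $y$ normalizes $T$ and preserves a Weyl chamber of $H$ \cite{sieb}. The simple roots in a $y$-orbit are mutually orthogonal, since $p$ is odd. The sum of their coroots is a $y$-invariant circle $\lambda$ in $T$. A root in the orbit takes the value $e^{4\pi i/p}$ on $u=\lambda(e^{2\pi i/p})$, so $u\in t\smallsetminus Z$.

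Apply \ref{local}(3) to $E=\gen{Z,y}$ and the abelian group $Q=E\cdot\lambda(\Z/p^\infty)$. A divisible subgroup of $N$ lies in $T$, so $\theta(Q)\leq T$. Thus $\gen{Z,u,y}$ is $Y$-toral, and $y\in H$ by \ref{local}(4).

\smallskip\noindent
\emph{The case $H=T$.} Now $W(Z)$ is a $p$-group and $t$ is normal in $X$. Suppose $y\notin T$. If $y$ commuted with some $u\in t\smallsetminus Z$, then $\rho(u)$ and $\rho(y)$ would both lie in $t$, contrary to \ref{local}(4). Hence $t^y=Z$.

Choose $x\in t\smallsetminus Z$ such that $W(Z)$ fixes the coset $xZ$. Then $Q=\gen{Z,x,y}$ is nonabelian of exponent $p$, with $Q/Z\cong\F_p^2$. Since $\check T=[\check T,y]\cdot\check T^y$, there are $s\in\check T$ and $d\in\check T^y$ with $sys^{-1}=dxy$. Taking $p$th powers gives $d^p=1$, so $d\in Z$. Conjugation by $s$ therefore preserves $Q$ and induces a transvection of $Q/Z$ that fixes $x$.

Choose $\theta\colon Q\to A$ as in \ref{local}(3), with $\theta(y)\in t$. The element $\theta(x)$ does not commute with $\theta(y)$, so it is not in $T$. Moreover $\gen{Z,\theta(x)}$ is $Y$-toral. The argument just given thus applies to $\theta(Q)$, with $\theta(x)$ in the role of $y$ and $\theta(y)$ in the role of $x$. Transported back to $Q$, it gives a transvection that fixes $y$.

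Both automorphisms of $Q$ fix $Z$ and preserve the class of $j|BQ$, and together they generate $\SL_2(\F_p)$ on $Q/Z$. So some automorphism with these properties takes $x$ into $x^{-1}Z$. By \ref{lannes}, $x$ is then $W(Z)$-conjugate to an element of $x^{-1}Z$. This contradicts the choice of $x$.
\end{proof}

\section{The adjoint is an equivalence}

\begin{prop}\label{equiv}
Theorem~\ref{induction}(2) holds for $Z$.
\end{prop}
\begin{proof}
Let $g\colon BA\to Y_Z$ be the adjoint of an extension of $j$, and identify $H^*Y_Z$ with $H^*BX$. Every elementary abelian $p$-subgroup of $A$ is conjugate into $N$. So \ref{noncentral} and Quillen's theorem \cite{quillen} show that $H^*BA$ is finite over $H^*BX$. Put $M=H^*(Y_Z,BA)$.

\smallskip\noindent
\emph{The support of $M$.} Let $u\in t\smallsetminus Z$ and $U=\gen{Z,u}$. By \ref{outside}, an element of order $p$ in $A$ that $g$ takes to the class of $u$ in $X$ lies in $H$. It is therefore conjugate into $t$, and so conjugate to $u$. It follows that the component of $\La_{\Z/p}(g^*)$ at $u$ is the map $H^*Y_U\to H^*BA_U$. This is an isomorphism by induction.

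Since $\La_{E\times\Z/p}=\La_E\La_{\Z/p}$, the component of $\La_E(g^*)$ at $\varphi\colon E\to X$ is an isomorphism whenever $\varphi(E)\cap X_0\not\leq Z$.

Let $M'$ be the kernel or the cokernel of $g^*$. It is a finitely generated unstable module over the noetherian unstable algebra $H^*BX$. By a theorem of Henn \cite{henn}, such a module embeds in a finite product of modules $H^*BE\otimes\La_E(M';\varphi)^{\leq n}$, where $\La_E(M';\varphi)$ is the component at $\varphi$. Each factor is annihilated by a power of $\ker(B\varphi^*)$. As $\La_E$ is exact, only those $\varphi$ with $\varphi(E)\cap X_0\leq Z$ contribute. So every prime in the support of $M$ contains the kernel of the restriction to some elementary abelian $E\leq X$ with $E\cap X_0=Z$.

\smallskip\noindent
\emph{Passing to a covering.} Let $B\to Y_Z$ be the connected regular covering with group $H_1(Y_Z;\F_p)\cong\pi_0X$, and let $B'$ be its pullback to $BA$. The $BZ$-actions lift because $Z\leq X_0$.

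The $H^*BX$-module $\tilde M=H^*(B,B')$ has a finite filtration by subquotients of $M$, and it is annihilated by the Bocksteins of $H^1BX$. Let $\mathfrak p$ be a prime in its support. By lying over, $\mathfrak p$ is the preimage of a prime $\mathfrak q$ of $H^*BE$, for some $E$ with $E\cap X_0=Z$. The group $E/Z$ embeds in the elementary abelian group $\pi_0X$. So $\mathfrak q$ contains the Bocksteins of all linear forms on $E/Z$. Thus $\mathfrak p$ contains $J=\ker(H^*BX\to H^*BZ)$. We conclude that a power of $J$ annihilates $\tilde M$.

\smallskip\noindent
\emph{Conclusion.} If $\tilde M\neq0$, then \ref{key} and \ref{upper} give
\[
 1-\operatorname{rank}Z\ \leq\ \delta(B,B')\ \leq\ \delta(Y_Z,BA)\ \leq\ 1-\dim A .
\]
This is impossible, as $\operatorname{rank}Z<\dim T\leq\dim A$. So $\tilde M=0$, and $M=0$ by the spectral sequence of the covering.
\end{proof}

\chapter{Proofs of the main theorems}\label{cha:proofs}

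\begin{proof}[Proof of Theorem~\ref{induction}]
We use downward induction on $V$. For $V=t$ we have $N_{G'}(t)=N$ and $A_t=T$, and both statements hold by the construction of $j$.

Let $V<t$ and put $Z=t^{W(V)}$. If $Z=V$, apply \ref{extend} and \ref{equiv}. Otherwise $Z>V$. Then $A_V=A_Z$ and $N_{G'}(V)\leq N_{G'}(Z)$. Also $C_G(V)=C_G(Z)$, so $Y_Z\to Y_V$ is an $\F_p$-equivalence by \ref{YV}. The statements for $V$ follow from those for $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G'$ be as in \ref{datum}. For $V=1$, Theorem~\ref{induction} provides an $\F_p$-equivalence $BG'\to Y$. As $Y$ is $p$-complete, $Y\simeq(BG')\pc$. Item (2) follows from the last assertion of \ref{datum}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:sc} and \ref{cor:pu}]
These groups are admissible and satisfy the hypothesis of \ref{main}(2).
\end{proof}

\chapter{Miscellaneous}

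This chapter supplies the Lie theory used above.

\section{Component groups of centralizers}

Admissibility is needed only for the following lemma.

\begin{lemma}\label{components}
Let $G$ be admissible, and let $V$ be a finite $p$-subgroup of a maximal torus such that all $p$th powers in $V$ are central in $G$. Then $\pi_0C_G(V)$ is an elementary abelian $p$-group.
\end{lemma}
\begin{proof}
The group $\pi_0C_G(V)$ is the quotient of $W(V)$ by the subgroup generated by the reflections whose roots vanish on $V$. It does not change if we pass to $[G,G]$ and the $p$-power torsion of $VZ(G)_0\cap[G,G]$, or to a covering of degree prime to $p$. It is also compatible with products. So we may assume that $G$ is semisimple, and that either $G$ has no factors of type $F_4$, $E_6$, $E_7$, $E_8$, or $G$ is simply connected of one of these types.

In the first case, centralizers of toral $p$-subgroups of the universal cover are connected \cite{steinberg}. Commutators of lifts therefore embed $\pi_0C_G(V)$ in $\Hom(V/(V\cap Z(G)),\pi_1G)$, which is elementary abelian.

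In the second case we use induction on $\dim G$. We may assume that $V$ contains a noncentral element $x$. Then $C=C_G(x)$ is connected, and $C_G(V)=C_C(V)$. The diagram of $C$ arises by deleting nodes from the extended diagram of $G$. In type $E$, the group $\pi_1[C,C]$ is cyclic, and its order is the greatest common divisor of the deleted marks. Inspection of the diagrams shows that $C$ is admissible unless $p=3$, $G=E_8$ and $C=(E_6\times\SU(3))/\mu_3$.

Consider this last case, and let $V_1\leq E_6$ be the projection of the preimage of $V$. Commutators give an exact sequence
\[
 1\to\pi_0C_{E_6}(V_1)\to\pi_0C_C(V)\to\Hom(V,\mu_3).
\]
The last map can be computed in $\SU(3)$. So it factors through the component group of a toral centralizer in $\PU(3)$, and its image has order at most $3$.

The first term also has order dividing $3$. Indeed, the centralizer in $E_6$ of a noncentral element of $V_1$ has only classical factors. Either its derived group has fundamental group of order prime to $3$, or it is $\SU(3)^3/\mu_3$, where the same argument applies.

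It remains to exclude a cyclic group of order $9$. In that case an element of order $9$ in the Weyl group of $E_6$ fixes the image of $V_1$ in the adjoint group. Its characteristic polynomial is the ninth cyclotomic polynomial, so it fixes only three elements of the maximal torus. Then $V_1$ is cyclic modulo the center, $C_{E_6}(V_1)$ is connected, and $|\pi_0C_C(V)|\leq3$. This is a contradiction.
\end{proof}

\section{Stubborn subgroups}\label{sec:stubborn}

A $p$-toral subgroup $P$ of a compact Lie group $H$ is \emph{$p$-stubborn} if $N_H(P)/P$ is finite and has no nontrivial normal $p$-subgroup. Let $\mathcal R_p(H)$ be the category of orbits $H/P$ with $P$ $p$-stubborn. The following results are due to Jackowski, McClure and Oliver. For (3), compare also \cite[\S5]{blo} and \cite{ll}.

\begin{thm}[{\cite[\S1, \S4, Appendix]{jmo}, \cite{jmo:self}}]\label{jmo}
Let $H$ be a compact Lie group.
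\begin{enumerate}
\item The preimage of a Sylow $p$-subgroup of the Weyl group in the maximal torus normalizer is $p$-stubborn. Every $p$-toral subgroup is conjugate into it.
\item The map $\hocolim_{\mathcal R_p(H)}EH/P\to BH$ is an $\F_p$-equivalence.
\item If $H$ is connected, then $C_H(P)=Z(P)$ for all $p$-stubborn $P$, and
\[
 {\lim}^s\bigl(\mathcal R_p(H);\pi_i(BZ(-)\pc)\bigr)=
 \begin{cases}\pi_i(BZ(H)\pc)&s=0,\\0&s>0.\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{lemma}\label{stubborn}
Let $H$ be the identity component of $A=C_{G'}(Z)$, where $Z\leq t$, and let $P$ be $p$-stubborn in $H$. Let $Z_1$ be the $p$-torsion of $Z(H)$.
\begin{enumerate}
\item If $h\in H$ and $[h,P]\leq Z_1$, then $h\in P$.
\item $C_{G'}(P)=Z(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \ref{jmo}(3), $Z(H)\leq P$. The elements $h$ in question form a normal subgroup of $N_H(P)$, whose quotient by $C_H(P)\leq P$ embeds in $\Hom(P,Z_1)$. Its image in $N_H(P)/P$ is thus a normal $p$-subgroup, and so is trivial.

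(2) Let $c\in C_{G'}(P)$. Then $c\in A$ because $Z\leq P$. It suffices to show that $c$ induces an inner automorphism of $H$, for then $c\in H\,C_{G'}(T)=H$.

The element $c$ centralizes $Z(H)$. We may assume that $P$ lies in the subgroup of \ref{jmo}(1) determined by $T$ and a Sylow $p$-subgroup $W_p$ of the Weyl group of $H$. For each simple factor $H_i$, the group $P$ fixes a nonzero element of $(t\cap H_i)Z_1/Z_1$. By (1), $P$ contains a noncentral element of $H_i$. So $c$ normalizes every $H_i$. As $\pi_0A$ is a $p$-group, $c$ acts on $H_i$ by an inner automorphism, unless $p=3$, $H_i$ has type $D_4$, and $c$ induces triality.

In that case $C_{H_i}(c)$ has rank two, and its maximal tori contain regular elements of $H_i$ \cite{sieb}. On the other hand, $P$ contains $T^{W_p}$ by \ref{jmo}(3). The identity component of $T^{W_p}\cap H_i$ is a torus of rank two on which a root subsystem of type $A_2$ vanishes. This torus lies in $C_{H_i}(c)$ and contains no regular element, a contradiction.
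\end{proof}

\end{document}
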